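\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\gph}{\mathfrak h}
\newcommand{\gw}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\newcommand{\comb}{\dashv}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Transience and Bose--Einstein condensation]
{A short proof of the transience criterion for Bose--Einstein condensation on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidaleo showed that the Pure Hopping model on a connected network of bounded degree exhibits Bose--Einstein condensation exactly when the adjacency matrix is transient. We give a short proof, valid for every temperature, every Perron--Frobenius weight and every amount of condensate. The existence and the conservation of the condensate term both follow from summing one exponential series. The same series, combined with a bound on one negative moment of the excitation energies, also gives the convergence of the finite volume Gibbs states. This recovers Fidaleo's three limit theorems, for $\bn$, $\bn\comb\bz^d$ and $\bz^d\comb\bz$, by a single argument which does not compute the resolvents of these graphs. As a complement, we show that a recurrent network has no locally normal KMS state, quasi--free or not.
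\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Pure Hopping model is the free Bose gas on a graph $G$ with one--particle Hamiltonian
$$
H=\|A\|-A\,,
$$
where $A$ is the adjacency matrix. It was used in \cite{BCRSV} for arrays of Josephson junctions, where it leads to a finite critical density on graphs of low dimension. For the Laplacian, Matsui \cite{M} related Bose--Einstein condensation (BEC) to uniform transience of the simple random walk. For the adjacency matrix, the role of transience was found for combs in \cite{FGI} and for perturbed trees in \cite{F2}. The general criterion is the main theorem of Fidaleo's paper \cite{Fi}. It has two parts.
\begin{itemize}
\item[(i)] If $A$ is recurrent, the occupation of each site diverges along every sequence of finite volume Gibbs states whose chemical potentials tend to $0$ (Proposition 4.3 of \cite{Fi}, quoted there from \cite{F2}).
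\item[(ii)] If $A$ is transient, every Perron--Frobenius weight $v$ and every $D\geq0$ give a locally normal KMS state with two--point function
$$
\big\langle(e^{\beta H}-1)^{-1}u,w\big\rangle+D\langle u,v\rangle\langle v,w\rangle
$$
(Theorem 4.4 of \cite{Fi}).
\end{itemize}
Much of the rest of \cite{Fi} goes into a third statement.
\begin{itemize}
\item[(iii)] On $\bn$, on $\bn\comb\bz^d$ with $d=1,2$, and on $\bz^d\comb\bz$ with $d\geq3$, the Gibbs states with a prescribed amount of condensate converge to the states in (ii) (Theorems 6.6, 7.5 and 8.2 of \cite{Fi}).
\end{itemize}
The factor decomposition of these states was later obtained by Kanda \cite{K}. Condensates described by harmonic functions in the continuum are constructed in \cite{DS}.

We prove (i), (ii) and (iii) without using any result of \cite{Fi,F2,FGI}. The difficulty in (ii) is that $v$ is not square summable and may grow exponentially, whereas the dynamics does not preserve finite supports. In \cite{Fi}, following \cite{F2}, $e^{itH}$ is written as a contour integral, and the resolvent on the contour is dominated entrywise by the resolvent at a real point. We use the identity $A^kv=\|A\|^kv$ directly in the exponential series. This gives absolute convergence and, at the same time, the exact value
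$$
\langle e^{itH}\delta_x,v\rangle=v(x)\,.
$$
That value is what the KMS condition requires, and the remaining verification, which is not written out in \cite{Fi}, takes a few lines.

The saving is larger for (iii). There, \cite{Fi} computes the limit of the reduced resolvent for each graph. We observe that strong convergence already identifies the limit, so that an upper bound on the low excited levels is enough. The table compares the two routes.

\medskip
\begin{center}
\small
\begin{tabular}{|p{2.5cm}|p{4.8cm}|p{3.8cm}|}
\hline
Step & In \cite{Fi} & Here\\
\hline
Condensate term & Contour integral, Neumann series, resolvent domination & Exponential series\\
\hline
Limit on the test functions & Double contour integral, bounds on the reduced resolvent & The same series and the triangle inequality\\
\hline
The graph $\bn$ & Explicit Green function, trigonometric sums, Fej\'er kernel & $\sum_{j\leq N}j^{-1/2}\leq2\sqrt N$\\
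\hline
Combs & Krein formula, cancellation of the pole by Taylor expansion & One operator inequality and min--max\\
\hline
\end{tabular}
\end{center}
\medskip

Several ingredients are classical. The series estimate expresses the fact that the Doob transform of $A/\|A\|$ by $v$ is a stochastic matrix. The KMS computation is the usual one for quasi--free states, see Section 5.3 of \cite{BR} and, for trees, Theorem 4.5 of \cite{F2}. Part (i) is a standard semicontinuity argument. Separating the ground state and cutting off the low energies is customary for the ideal gas \cite{LP,BR,FGI}, as is diagonalising a comb along its base \cite{BCRSV}. The results of \cite{Fi} on the mean density and on the Perron--Frobenius dimension are not discussed here.

Sections \ref{sec:prel} and \ref{sec:stat} fix the notation and state the textbook facts we use. Section \ref{sec:gen} proves the main theorem, that is (i) and (ii). Sections \ref{sec:lim}--\ref{sec:ex} prove (iii). Section \ref{sec:rec}, on which nothing else depends, extends the non--existence statement from limits of Gibbs states to all KMS states.

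\section{Preliminaries}
\label{sec:prel}

Let $G$ be a countable connected graph of bounded degree, possibly with loops and multiple edges. We fix a root $o$ and write $|x|$ for the distance from $o$ to $x$. The entry $A_{xy}$ is the number of edges between $x$ and $y$. Put
$$
L:=\|A\|\,,\qquad H:=L-A\,.
$$
We write $\langle u,w\rangle=\sum_xu(x)\overline{w(x)}$ whenever the sum converges absolutely. For $u,w\in\ell^2(G)$, let $\sigma_{u,w}$ be the spectral measure on $[0,2L]$ given by $\langle f(H)u,w\rangle=\int f\di\sigma_{u,w}$, and let $\sigma_u:=\sigma_{u,u}$.

The matrix $A$ is {\it transient} if
$$
\lim_{\lambda\downarrow L}\langle(\lambda-A)^{-1}\delta_x,\delta_x\rangle=\int\frac{\mathrm d\sigma_{\delta_x}(E)}E
$$
is finite, and {\it recurrent} otherwise. The choice of $x$ does not matter, because the limit equals $\sum_k(A^k)_{xx}/L^{k+1}$ and $(A^{k+2})_{xx}\geq(A^k)_{yy}$ for adjacent $x,y$.

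An {\it approximating sequence} consists of finite graphs $\Lambda_n$, with uniformly bounded degrees and vertex sets increasing to that of $G$, such that $A_n\delta_x=A\delta_x$ for each $x$ and all large $n$. Here $A_n$ is the adjacency matrix of $\Lambda_n$, extended by zero to $\ell^2(G)$. This covers both exhaustions by subgraphs and periodic boundary conditions. Let $L_n:=\|A_n\|$, and let $P_n$ be the projection onto $\ell^2(\Lambda_n)$. Then $P_n\to1$ and $A_n\to A$ strongly, so $\liminf_nL_n\geq L$.

A {\it Perron--Frobenius (PF) weight} is a function $v>0$ on $G$ with $Av=Lv$. If $\Lambda_n$ is connected and contains $o$, we denote by $v_n$ the PF eigenvector of $A_n$ with $v_n(o)=1$, extended by zero. When $L_n\to L$, every pointwise limit of the $v_n$ is a PF weight. In particular PF weights exist: for the balls around $o$ we have $L_n\uparrow L$ and $v_n(x)\leq L^{|x|}$, so a subsequence converges.

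\section{Statistical mechanics on networks}
\label{sec:stat}

The space of test functions is the algebraic span
$$
\gph:=\operatorname{span}\{e^{itH}\delta_x\mid t\in\br\,,\ x\in G\}\,.
$$
We write $u_t:=e^{itH}u$. The Weyl algebra $\gw(\gph)$ is generated by unitaries $W(u)$, $u\in\gph$, with
$$
W(u)W(w)=e^{\frac i2\im\langle u,w\rangle}W(u+w)\,,
$$
and its dynamics is $\alpha_t(W(u))=W(u_t)$. A state is {\it locally normal} if, for each finite $\Lambda\subset G$, its GNS representation restricted to $\gw(\ell^2(\Lambda))$ is quasi--equivalent to the Fock representation.

We use two textbook facts, see Section 5.2 of \cite{BR} and \cite{MV}. First, a positive semidefinite sesquilinear form $q$ on $\gph$ determines a unique state with
\begin{equation}
\label{qf}
\omega(W(u))=\exp\big(-\tfrac14\|u\|^2-\tfrac12q(u,u)\big)\,.
\end{equation}
This is the {\it quasi--free state} with two--point function $\omega(a^\dagger(u)a(w))=q(u,w)$, and it is regular. Second, by the Stone--von Neumann theorem, a regular representation of the Weyl algebra over a finite dimensional space is a multiple of the Fock representation. Hence every state \eqref{qf} is locally normal.

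Fix $\beta>0$. A state $\omega$ is {\it KMS} if for all $X,Y\in\gw(\gph)$ there is a bounded continuous function $F$ on the strip $0\leq\im z\leq\beta$, analytic inside, with
\begin{equation}
\label{kms}
F(t)=\omega(X\alpha_t(Y))\,,\qquad F(t+i\beta)=\omega(\alpha_t(Y)X)\,,\qquad t\in\br\,.
\end{equation}
Shifting the line of integration gives the integrated form of the condition used in \cite{Fi}. It suffices to check \eqref{kms} on Weyl unitaries, since the three lines bound $|F|\leq\|X\|\|Y\|$ allows one to pass to norm limits of their linear combinations.

The occupation number and its truncation at $\eps>0$ are
$$
b(E):=\frac1{e^{\beta E}-1}\,,\qquad b(0):=+\infty\,,\qquad b_\eps(E):=b(\max\{E,\eps\})\,.
$$
The function $\beta Eb(E)$ is continuous for $E>0$, takes values in $(0,1]$, and tends to $1$ as $E\downarrow0$. Therefore
\begin{equation}
\label{trans}
A\ \text{is transient}\iff\int b\di\sigma_{\delta_x}<+\infty\,.
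\end{equation}

Given an approximating sequence, the {\it condensation regime} is a choice of chemical potentials $\mu_n<L-L_n$ with $\mu_n\to0$. With $\lambda_n:=L-\mu_n$, the Gibbs state on $\Lambda_n$ has two--point function
$$
q_n(u,w):=\langle b(\lambda_n-A_n)P_nu,P_nw\rangle\,.
$$
The operators $\lambda_n-A_n$ are uniformly bounded and converge strongly to $H$. Approximating the continuous function $b_\eps$ by polynomials, we get
\begin{equation}
\label{cut}
\lim_n\langle b_\eps(\lambda_n-A_n)P_nu,P_nu\rangle=\int b_\eps\di\sigma_u\,,\qquad u\in\ell^2(G)\,.
\end{equation}
The right side increases to $\int b\di\sigma_u$ as $\eps\downarrow0$.

\section{General results}
\label{sec:gen}

We begin with the recurrent half of the criterion.

\begin{Prop}
\label{rec}
If $A$ is recurrent, then in the condensation regime $q_n(\delta_x,\delta_x)\to+\infty$ for every $x\in G$.
\end{Prop}
\begin{proof}
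Since $b\geq b_\eps$, \eqref{cut} gives $\liminf_nq_n(\delta_x,\delta_x)\geq\int b\di\sigma_{\delta_x}$, which is infinite by \eqref{trans}.
\end{proof}

The next lemma is the only estimate needed for the transient half.

\begin{Lemma}
\label{series}
Let $m\geq0$ be a function on $G$ with $Am\leq cm$ for some $c>0$. Then $\sum_y|u(y)|m(y)<+\infty$ for all $u\in\gph$. If $v$ is a PF weight, then $\langle u_t,v\rangle=\langle u,v\rangle$ for all $u\in\gph$ and $t\in\br$.
\end{Lemma}
\begin{proof}
We have $(e^{itH}\delta_x)(y)=e^{itL}\sum_k\frac{(-it)^k}{k!}(A^k)_{xy}$. As $A$ has nonnegative entries,
$$
\sum_{k,y}\frac{|t|^k}{k!}(A^k)_{xy}\,m(y)\leq e^{c|t|}m(x)\,,
$$
which proves the first assertion. For $m=v$ we may thus sum over $y$ first, and obtain $\langle e^{itH}\delta_x,v\rangle=e^{itL}e^{-itL}v(x)=v(x)$. The second assertion follows by linearity.
\end{proof}

\begin{Thm}
\label{main}
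Let $A$ be transient, $v$ a PF weight and $D\geq0$. Then
\begin{equation}
\label{two}
q(u,w):=\int b\di\sigma_{u,w}+D\langle u,v\rangle\langle v,w\rangle
\end{equation}
is a finite positive form on $\gph$. The quasi--free state $\omega$ which it determines is locally normal, and is KMS for $\alpha$ at inverse temperature $\beta$.
\end{Thm}
The integral in \eqref{two} is $\langle(e^{\beta H}-1)^{-1}u,w\rangle$ in the sense of quadratic forms.
\begin{proof}
The form domain $\{u\mid\int b\di\sigma_u<+\infty\}$ is a linear space invariant under $e^{itH}$. By \eqref{trans} it contains every $\delta_x$, hence all of $\gph$. Together with Lemma \ref{series}, this shows that $q$ is finite and positive on $\gph$, and that $q(w_t,w_t)=q(w,w)$. So \eqref{qf} defines a locally normal state $\omega$ with $\omega(W(w_t))=\omega(W(w))$.

For the KMS condition, fix $u,w\in\gph$ and put
$$
g(z):=\int e^{izE}b(E)\di\sigma_{w,u}(E)+D\langle w,v\rangle\langle v,u\rangle\,,\qquad
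S(z):=g(z-i\beta)+\overline{g(\bar z)}\,.
$$
These functions are entire and bounded on horizontal strips, and $S(t+i\beta)=\overline{S(t)}$ by definition. Lemma \ref{series} gives $g(t)=q(w_t,u)$. Since $e^{\beta E}b(E)=1+b(E)$, it follows that
$$
S(t)=\langle w_t,u\rangle+q(w_t,u)+q(u,w_t)\,.
$$
With $C:=\omega(W(u))\omega(W(w))$, the Weyl relations and \eqref{qf} now read
$$
\omega(W(u)W(w_t))=Ce^{-S(t)/2}\,,\qquad\omega(W(w_t)W(u))=Ce^{-\overline{S(t)}/2}\,.
$$
Thus $F=Ce^{-S/2}$ satisfies \eqref{kms}.
\end{proof}

This completes the proof of the criterion.

\section{The infinite volume limit}
\label{sec:lim}

From now on the graphs $\Lambda_n$ are connected, contain $o$, and have at least one edge. Let $\varphi_0=v_n/\|v_n\|,\varphi_1,\varphi_2,\dots$ be an orthonormal eigenbasis of $L_n-A_n$ on $\ell^2(\Lambda_n)$, with eigenvalues $0=E_0<E_1\leq E_2\leq\cdots$. We measure the excited levels by the seminorm
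$$
p_n(u):=\bigg(\sum_{j\geq1}E_j^{-5/4}|\langle u,\varphi_j\rangle|^2\bigg)^{1/2}\,.
$$
Any exponent in $(1,3/2)$ could replace $5/4$.

\begin{Dfn}
The approximating sequence is {\it tame} if $L_n\to L$, the $v_n$ converge pointwise to a function $v$, and there is a constant $C$ such that
$$
v_n(x)+p_n(\delta_x)\leq C(1+|x|)\qquad\text{for all $n$ and $x$.}
$$
\end{Dfn}

\begin{Thm}
\label{limit}
Let $\{\Lambda_n\}$ be tame. In the condensation regime, suppose that
\begin{equation}
\label{amount}
\lim_n\frac1{\beta\|v_n\|^2(L-L_n-\mu_n)}=D\in[0,+\infty)\,.
\end{equation}
Then $A$ is transient, and $q_n(u,w)\to q(u,w)$ for all $u,w\in\gph$, where $q$ is given by \eqref{two}.
\end{Thm}
\begin{proof}
By polarisation we may take $w=u$. The function $m(x)=1+|x|$ satisfies $Am\leq cm$, with $c$ twice the maximal degree. By Lemma \ref{series},
$$
p_n(u)\leq\sum_x|u(x)|p_n(\delta_x)\leq C\sum_x|u(x)|m(x)=:C_u<+\infty\,,
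$$
and $\langle u,v_n\rangle\to\langle u,v\rangle$ by dominated convergence. Put $\eta_n:=\lambda_n-L_n$, which is positive and tends to $0$. Then
\begin{align*}
q_n(u,u)={}&\langle b_\eps(\lambda_n-A_n)P_nu,P_nu\rangle
+(b-b_\eps)(\eta_n)\frac{|\langle u,v_n\rangle|^2}{\|v_n\|^2}\\
&+\sum_{j\geq1}(b-b_\eps)(\eta_n+E_j)\,|\langle u,\varphi_j\rangle|^2\,.
\end{align*}
The first term tends to $\int b_\eps\di\sigma_u$ by \eqref{cut}. The second tends to $D|\langle u,v\rangle|^2$, because $\beta\eta_n(b-b_\eps)(\eta_n)\to1$. In the third, only the levels $E_j<\eps$ contribute, and for those
$$
0\leq(b-b_\eps)(\eta_n+E_j)\leq\frac1{\beta E_j}\leq\frac{\eps^{1/4}}{\beta}E_j^{-5/4}\,.
$$
So the third term lies between $0$ and $\eps^{1/4}C_u^2/\beta$ for every $n$. In particular $q_n(u,u)$ is bounded, and $A$ is transient by Proposition \ref{rec}. Letting $n\to\infty$ and then $\eps\downarrow0$ gives the assertion.
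\end{proof}

\section{Comb graphs}
\label{sec:comb}

Let $\bt^\nu_{2n+1}$, $n\geq1$, be the discrete torus with vertex set $\{-n,\dots,n\}^\nu$. Write $Z_n$ and $Z$ for the adjacency matrices of $\bt^\nu_{2n+1}$ and $\bz^\nu$, and $\Pi$ for the projection onto $\delta_0$. The comb $B\comb\bz^\nu$ is obtained by attaching a copy of $\bz^\nu$, at its origin, to each vertex of a graph $B$. Its root is $(o,0)$ and its adjacency matrix is
$$
A=A_B\otimes\Pi+1\otimes Z\,.
$$
Finite combs are defined in the same way. Tameness passes from the base to the comb.

\begin{Prop}
\label{comb}
Let $\nu\in\{1,2\}$, and let $\{B_n\}$ be a tame sequence for $B$ with limiting weight $v^B$. Then $\{B_n\comb\bt^\nu_{2n+1}\}$ is a tame sequence for $B\comb\bz^\nu$. Moreover $L>2\nu$, and the limiting weight is
\begin{equation}
\label{weight}
v=\|A_B\|\,v^B\otimes(L-Z)^{-1}\delta_0\,.
\end{equation}
\end{Prop}
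\begin{proof}
Objects attached to the base carry a superscript $B$, except for the norms $K_n:=\|A_{B_n}\|\to K:=\|A_B\|$.

\smallskip
{\it The ground state.} Let $r_n$ be the PF eigenvector of $T_n:=Z_n+K_n\Pi$ with $r_n(0)=1$. Then $v_n^B\otimes r_n$ is a positive eigenvector of $A_n$. Hence it equals $v_n$, and $L_n=\|T_n\|$. Testing $T_n$ on a constant vector gives $\kappa_n:=L_n-2\nu>0$. The equation $(L_n-Z_n)r_n=K_n\delta_0$ is solved by
\begin{equation}
\label{fourier}
r_n(k)=\frac{K_n}{(2n+1)^\nu}\sum_\theta\frac{e^{ik\cdot\theta}}{L_n-2\sum_l\cos\theta_l}\,,
\end{equation}
where $\theta$ runs over $\frac{2\pi}{2n+1}\{-n,\dots,n\}^\nu$. In particular $r_n(k)\leq r_n(0)=1$, so that $v_n(x,k)\leq v_n^B(x)$.

At $k=0$, \eqref{fourier} reads $K_n\gamma_n(L_n)=1$, where the decreasing functions $\gamma_n$ are Riemann sums for
$$
\gamma(\lambda):=\frac1{(2\pi)^\nu}\int_{[-\pi,\pi]^\nu}\frac{\mathrm d\theta}{\lambda-2\sum_l\cos\theta_l}\,,\qquad\lambda>2\nu\,.
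$$
Since $\nu\leq2$, $\gamma$ decreases strictly and continuously from $+\infty$ to $0$. Hence $L_n$ tends to the unique $L_*>2\nu$ with $K\gamma(L_*)=1$. By \eqref{fourier}, $r_n$ tends pointwise to $r:=K(L_*-Z)^{-1}\delta_0\in\ell^2(\bz^\nu)$. For $f\in\ell^2(B)$ we have
$$
(A-L_*)(f\otimes r)=(A_B-K)f\otimes\delta_0\,.
$$
As $A_B$ has nonnegative entries, $K$ is in its spectrum, and so $L_*$ is in the spectrum of $A$. Since also $L\leq\liminf_nL_n=L_*$, we get $L_*=L$. This proves \eqref{weight} and shows that $\inf_n\kappa_n>0$.

\smallskip
{\it The excited levels.} On the invariant subspace $\varphi_j^B\otimes\ell^2(\bt^\nu_{2n+1})$, the operator $L_n-A_n$ acts as $M_j:=L_n-T_n+E_j^B\Pi$. For $j\geq1$, put $s:=E_j^B/(2K_n)\in(0,1]$. Then
$$
M_j\geq L_n-T_n+sK_n\Pi=(1-s)(L_n-T_n)+s(L_n-Z_n)\geq s\kappa_n\,.
$$
On the hyperplane $\delta_0^\perp$, the form of $M_0$ agrees with that of $L_n-Z_n\geq\kappa_n$. By min--max, every eigenvalue of $M_0$ other than the lowest is at least $\kappa_n$. Summing over the subspaces,
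$$
p_n(\delta_{(x,k)})^2\leq\kappa_n^{-5/4}+(2K_n/\kappa_n)^{5/4}\,p_n^B(\delta_x)^2\,.
$$
Since $|x|\leq|(x,k)|$, the sequence is tame.
\end{proof}

\section{The graphs $\bn$, $\bn\comb\bz^d$ and $\bz^d\comb\bz$}
\label{sec:ex}

It remains to treat the two bases.

\begin{Prop}
\label{bases}
The segments $\{0,\dots,n\}$, $n\geq1$, form a tame sequence for $\bn$, with $v(x)=x+1$. For $d\geq3$, the tori $\bt^d_{2n+1}$ form a tame sequence for $\bz^d$, with $v=1$.
\end{Prop}
\begin{proof}
We use $\sin\theta\geq2\theta/\pi$ on $[0,\pi/2]$, and $\frac1N\sum_{j=1}^N(j/N)^{-1/2}\leq2$.

For the segment, let $N=n+2$. The normalised eigenvectors of $A_n$ are $\sqrt{2/N}\sin\frac{\pi j(x+1)}N$, with eigenvalues $2\cos\frac{\pi j}N$, $1\leq j<N$. Hence $L_n\to2=L$, and $v_n(x)=\sin\frac{\pi(x+1)}N/\sin\frac\pi N$ is at most $x+1$ and tends to $x+1$. For $j\geq2$ the excitation energy is
$$
4\sin\frac{\pi(j+1)}{2N}\sin\frac{\pi(j-1)}{2N}\geq\frac{4(j^2-1)}{N^2}\geq\Big(\frac jN\Big)^2\,.
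$$
Using $|\sin\theta|\leq|\theta|$ in the eigenvectors, we get
$$
p_n(\delta_x)^2\leq\frac{2\pi^2(x+1)^2}N\sum_{j=2}^{N-1}\Big(\frac jN\Big)^{-1/2}\leq4\pi^2(x+1)^2\,.
$$

For the torus, let $N=2n+1$. Here $L_n=2d=L$, and $v_n=1$ on the torus. The normalised plane waves, indexed by $k\in\{-n,\dots,n\}^d$, have modulus $N^{-d/2}$. If $\max_l|k_l|=j\geq1$, the excitation energy is $4\sum_l\sin^2\frac{\pi k_l}N\geq(j/N)^2$, and there are at most $2d(3j)^{d-1}$ such $k$. Since $d\geq3$,
\[
p_n(\delta_x)^2\leq\frac{2d\,3^{d-1}}N\sum_{j=1}^n\Big(\frac jN\Big)^{d-7/2}\leq4d\,3^{d-1}\,.\qedhere
\]
\end{proof}

\begin{Thm}
\label{examples}
Let $G$ and $\Lambda_n$ be one of the following:
\begin{itemize}
\item[(a)] $G=\bn$ and $\Lambda_n=\{0,\dots,n\}$;
\item[(b)] $G=\bn\comb\bz^d$ and $\Lambda_n=\{0,\dots,n\}\comb\bt^d_{2n+1}$, with $d=1,2$;
\item[(c)] $G=\bz^d\comb\bz$ and $\Lambda_n=\bt^d_{2n+1}\comb\bt_{2n+1}$, with $d\geq3$.
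\end{itemize}
Let $D\geq0$, and let $\mu_n<L-L_n$ tend to $0$ and satisfy \eqref{amount}. Then $q_n(u,w)$ converges to \eqref{two} for all $u,w\in\gph$. The weight is $v(x)=x+1$ in case {\rm(a)}, and is given by \eqref{weight} in cases {\rm(b)} and {\rm(c)}.
\end{Thm}
\begin{proof}
The sequences are tame by Propositions \ref{bases} and \ref{comb}, so Theorem \ref{limit} applies.
\end{proof}

\begin{Rem}
For $\beta=1$ these are Theorems 6.6, 7.5 and 8.2 of \cite{Fi}, where \eqref{weight} is written as a Fourier integral. Every $D\geq0$ occurs. Indeed $v\notin\ell^2(G)$, so $\|v_n\|\to\infty$. One can then take $L-L_n-\mu_n$ equal to $(\beta D\|v_n\|^2)^{-1}$ if $D>0$, and to $\|v_n\|^{-1}$ if $D=0$. In particular, Theorem \ref{limit} also proves that these graphs are transient.
\end{Rem}

\section{A complement on recurrent networks}
\label{sec:rec}

Proposition \ref{rec}, like its counterpart in \cite{Fi}, concerns limits of Gibbs states. The obstruction is in fact independent of how the state is constructed. In the spirit of the analysis of KMS states for quasi--free evolutions in \cite{RST}, we divide the KMS function by a Gaussian one and obtain a periodic function.

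\begin{Prop}
If $A$ is recurrent, no KMS state of $(\gw(\gph),\alpha)$ at inverse temperature $\beta$ is locally normal.
\end{Prop}
\begin{proof}
Let $\omega$ be a KMS state. Fix $x\in G$, and put $\sigma:=\sigma_{\delta_x}$, $\zeta:=1+i$ and
$$
\Psi(z):=\int\Big(\zeta e^{\beta E}(e^{izE}-1)+\bar\zeta(e^{-izE}-1)\Big)b(E)\di\sigma(E)\,.
$$
Here and below, integrands are extended to $E=0$ by continuity. The function $\Psi$ is entire, $|\Psi(z)|\leq C|z|$ on the strip $0\leq\im z\leq\beta$ for some $C$, and
$$
\Psi(t+i\beta)-\Psi(t)=-2i\im\big(\zeta\langle e^{itH}\delta_x,\delta_x\rangle\big)\,.
$$
For $s>0$, let $F$ be the function in \eqref{kms} for $X=W(s\delta_x)$ and $Y=W(\zeta s\delta_x)$. By the Weyl relations,
$$
F(t+i\beta)=\exp\Big(is^2\im\big(\zeta\langle e^{itH}\delta_x,\delta_x\rangle\big)\Big)F(t)\,.
$$
Thus $Fe^{s^2\Psi/2}$ has equal values on the two edges of the strip. By Morera's theorem it extends to an entire function of period $i\beta$, that is, to a Laurent series in $e^{2\pi z/\beta}$. This function is $O(e^{Cs^2|\re z|/2})$, so by Cauchy's estimates it is constant when $Cs^2<4\pi/\beta$. For such $s$, as $\Psi(0)=0$ and $|F(t)|\leq1$,
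\begin{equation}
\label{vanish}
\big|\omega\big(W((2+i)s\delta_x)\big)\big|=|F(0)|\leq e^{s^2\re\Psi(t)/2}\,,\qquad t\in\br\,.
\end{equation}

Now $-\re\Psi(t)=\int\coth\frac{\beta E}2\,(1-\cos tE+\sin tE)\di\sigma(E)$. The integrand is $O(|t|)$ uniformly in $E$, so Fubini's theorem gives
$$
-\eps\int_0^\infty e^{-\eps t}\re\Psi(t)\di t
=\int\coth\frac{\beta E}2\,\frac{E(E+\eps)}{E^2+\eps^2}\di\sigma(E)
\geq\frac2\beta\int\frac{\mathrm d\sigma(E)}{E+\eps}\,.
$$
By recurrence the right side tends to $+\infty$ as $\eps\downarrow0$, so $\re\Psi$ is unbounded below on $\br$. By \eqref{vanish}, $\omega(W((2+i)s\delta_x))=0$ for all small $s>0$. For a locally normal state, this expectation would tend to $1$ as $s\downarrow0$.
\end{proof}

Together with Theorem \ref{main}, this shows that $(\gw(\gph),\alpha)$ has a locally normal KMS state at a given $\beta>0$ if and only if $A$ is transient.

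\end{document}
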